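\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newcommand{\qedd}{\hfill$\square$\medskip}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\N}{\mathcal{N}}

\title{A short proof of the Ottaviani--Rubei theorem\\
on the cohomology of homogeneous bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ottaviani and Rubei proved that the cohomology of a homogeneous bundle on a
Hermitian symmetric variety of ADE type is computed by an explicit complex,
built from the associated quiver representation. We deduce their theorem
directly from the Borel-Weil-Bott theorem. The Bott degree never decreases along
an arrow of the quiver, so it filters every homogeneous bundle by exact
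functors. The differential of the resulting complex is then determined by
functoriality.
\end{abstract}

\section{Introduction}

For an irreducible homogeneous bundle on $X=G/P$ the cohomology is given by the
Borel-Weil-Bott theorem. Ottaviani and Rubei \cite[Thm.~6.11]{O-R} extended this
to all homogeneous bundles when $X$ is Hermitian symmetric of ADE type, possibly
a product. The purpose of this note is to give a simpler proof of their result.

Let us recall the setting. A homogeneous bundle $E$ has a graded bundle
$\gr E=\bigoplus V_\lambda\otimes E_\lambda$, with $E_\lambda$ irreducible.
Following Bondal, Kapranov \cite{B-K} and Hille \cite{Hi}, one records the action
of the nilpotent radical of $P$ by linear maps between the spaces $V_\lambda$.
They form a representation of a quiver $\mathcal Q_X$ (see \cite{M-H} for recent
applications). Suppose that $\lambda$ and $\mu$ lie in adjacent Bott chambers and
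that $H^p(E_\lambda)\simeq H^{p+1}(E_\mu)\neq0$. Compose the maps of the
representation along the segment from $\lambda$ to $\mu$, and tensor the result
with a distinguished isomorphism
$j_{\mu\lambda}\colon H^p(E_\lambda)\to H^{p+1}(E_\mu)$. The sum over all such
pairs is a map $c_p\colon H^p(\gr E)\to H^{p+1}(\gr E)$.

\medskip
{\it The theorem of Ottaviani and Rubei (Thm.~\ref{main} below) says that the
maps $c_p$ form a complex whose cohomology is the $G$-module $H^*(X,E)$.}
\medskip

The proof in \cite{O-R} first shows that a certain bundle supported on the
segment is acyclic. This step uses Hodge theory, the product of a Schubert class
with the hyperplane class, a comparison of weight polytopes, and Gabriel's
theorem. Then, for each irreducible $G$-module, a filtration of $E$ is
constructed, and its boundary maps are identified by a diagram chase and by
Gabriel's theorem again. Boralevi \cite{Bor} adapted the method to compute $H^0$
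on any $G/P$ of ADE type. A second approach to the cohomology of reducible bundles
goes through Lie algebra cohomology and the Bernstein-Gelfand-Gelfand resolution
(see \cite{L-Q}, \cite{H-V}). To reach Thm.~\ref{main} in that way one would need
the parabolic resolution \cite{Le}, a description of its maps, and a comparison of
those maps with $j_{\mu\lambda}$.

We use none of these tools. Our proof needs Bott's theorem, basic highest weight
theory and the spectral sequence of a filtration, and it has three steps.
\begin{enumerate}
\item The Bott degree makes sense for singular weights too, and it does not
decrease along arrows. This gives a single functorial filtration of $E$, hence a
functorial differential $d$ on $H^*(\gr E)$ which computes $H^*(E)$.
\item By functoriality, each component of $d$ is either zero or determined by its
value on one bundle. That value is $j_{\mu\lambda}$ by definition, so $d=c$.
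\item The first two steps do not require $j_{\mu\lambda}$ to be invertible. We
obtain this afterwards, by applying them to an obviously acyclic bundle.
\end{enumerate}

No result of \cite{O-R} is assumed, but several ideas come from there: filtering
by cohomological degree, the bundle on a segment and the convexity behind it
(Lemma~\ref{order}(ii)), cutting $E$ down to a segment, and tensoring an acyclic
bundle with a $G$-module. The bundle used in the third step is an instance of
Jantzen's translation out of a wall \cite[II.7]{Ja}. In rank one it is the bundle
in Demazure's proof of Bott's theorem \cite{Dem}.

The note is organized as follows. In \S2 we fix the notation. In \S3 we state
Bott's theorem and prove a lemma on roots. In \S4 we recall the quiver and
construct the bundle of a segment. In \S5 we define the complex and prove the
theorem.

\section{Notation and Preliminaries}

Let $G$ be a simply connected complex semisimple group whose simple factors are
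of type $A$, $D$ or $E$. We fix a maximal torus and a system of positive roots,
with half sum $\rho$. The invariant scalar product is normalized so that
$(\alpha,\alpha)=2$ for every root $\alpha$. Let $P=R\cdot N$ be the Levi
decomposition of a parabolic subgroup containing the negative Borel subgroup. We
assume that $X=G/P$ is Hermitian symmetric, which means that
$\N=\operatorname{Lie}N$ is abelian. The set $\Xi$ of weights of $\N$ consists of
the negative roots which are not roots of $R$. For an irreducible $G$-module $W$,
the $W$-isotypic part of a $G$-module $M$ is written $M^W$.

\smallskip
{\bf Homogeneous bundles} We identify a homogeneous bundle $E$ with its fiber, a
finite dimensional $P$-module. This is the same as an $R$-module together with an
$R$-equivariant map $\theta\colon\N\otimes E\to E$ through which the elements of
$\N$ act as commuting operators. (These operators lower the weights, so they are
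nilpotent and can be exponentiated.)

An integral weight which is dominant for $R$ will be called a {\it vertex}. The
irreducible bundles are the irreducible $R$-modules $E_\lambda$ with $\theta=0$,
where the highest weight $\lambda$ is any vertex. Replacing $\theta$ by zero in
$E$ gives
\[
\gr E=\bigoplus_\lambda V_\lambda\otimes E_\lambda,\qquad
V_\lambda=V_\lambda(E)=\Hom_R(E_\lambda,E).
\]
The functors $V_\lambda$ are exact. The {\it support} of $E$ is the set of
vertices with $V_\lambda\neq0$. Induction along a composition series shows that
\begin{equation}\label{van}
H^i(\gr E)^W=0\quad\Longrightarrow\quad H^i(E)^W=0 .
\end{equation}

{\bf Tensor products} We need two standard facts. First, for any $R$-module $U$,
\begin{equation}\label{t1}
\text{if $E_\mu$ occurs in $U\otimes E_\lambda$, then $\mu-\lambda$ is a weight
of $U$.}
\end{equation}
Indeed, if $v_\lambda$ is a highest weight vector, then $U\otimes v_\lambda$
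generates $U\otimes E_\lambda$ under the lowering operators of $R$. So its image
in a quotient $E_\mu$ contains a vector of weight $\mu$. Second,
\begin{equation}\label{t2}
\N\otimes E_\lambda\simeq
\bigoplus_{\xi\in\Xi,\ \lambda+\xi\text{ a vertex}}E_{\lambda+\xi}.
\end{equation}
To see this put $A(\gamma)=\sum_u\det(u)e^{u(\gamma+\rho)}$, the sum being over
the Weyl group of $R$. By Weyl's formula the left side has character
$\sum_{\xi\in\Xi}A(\lambda+\xi)/A(0)$. We have $(\xi,\beta)\ge-1$ for every simple
root $\beta$ of $R$. Hence, if $\lambda+\xi$ is not a vertex, then
$\lambda+\xi+\rho$ is orthogonal to some such $\beta$, and $A(\lambda+\xi)=0$.

\section{The Borel-Weil-Bott theorem}

A vertex $\lambda$ is called {\it singular} if $\lambda+\rho$ is orthogonal to a
root, and {\it regular} otherwise. In both cases we set
\[
I(\lambda)=\{\xi\in\Xi\mid(\lambda+\rho,\xi)>0\},\qquad
\ell(\lambda)=\#I(\lambda).
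\]
Since $\lambda+\rho$ is strictly positive on the positive roots of $R$, the
{\it Bott degree} $\ell(\lambda)$ is the number of positive roots of $G$ on which
$\lambda+\rho$ is negative.

\begin{thm}[Bott \cite{Bott}, see also \cite{Ko}]\label{bott}
If $\lambda$ is singular, then $H^*(E_\lambda)=0$. If $\lambda$ is regular, then
$H^i(E_\lambda)=0$ for $i\neq\ell(\lambda)$, and $H^{\ell(\lambda)}(E_\lambda)$ is
the irreducible $G$-module of highest weight $\nu$, where $\nu+\rho$ is the
dominant weight in the Weyl orbit of $\lambda+\rho$.
\end{thm}

We call two vertices $\lambda,\mu$ {\it linked} if they are regular and give the
same $G$-module, that is, if $\lambda+\rho$ and $\mu+\rho$ lie in the same regular
Weyl orbit. In this case $|\lambda+\rho|=|\mu+\rho|$.

For regular $\lambda$, knowing $I(\lambda)$ is the same as knowing the Weyl
chamber of $\lambda+\rho$. A Weyl orbit meets a chamber only once, so
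\begin{equation}\label{once}
\text{linked vertices $\lambda,\mu$ with $I(\lambda)=I(\mu)$ are equal.}
\end{equation}
The regular vertices with a given set $I$ form a {\it Bott chamber}. Two Bott
chambers are {\it adjacent} if the corresponding Weyl chambers are, that is, if
their sets $I$ differ by exactly one element.

\begin{defn}
A {\bf mirror pair} is a pair $(\lambda,\mu)$ of linked vertices in adjacent Bott
chambers with $\ell(\mu)=\ell(\lambda)+1$.
\end{defn}

For such a pair write $I(\mu)=I(\lambda)\sqcup\{\xi\}$. The two Weyl chambers have
the common wall $\xi^\perp$. The reflection in this wall exchanges them, so it
takes $\lambda+\rho$ to $\mu+\rho$. Thus
\begin{equation}\label{mirror}
\mu=\lambda+k\xi,\qquad k=-(\lambda+\rho,\xi)>0 .
\end{equation}
The weights $\lambda_t=\lambda+t\xi$, for $t=0,\dots,k$, are vertices by
convexity. We call them the {\it segment} of the pair. Since a line meets a sphere
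in at most two points,
\begin{equation}\label{sphere}
\text{the only vertices on $\lambda+\mathbb R\xi$ linked to $\lambda$ are
$\lambda$ and $\mu$.}
\end{equation}

Write $\lambda\preceq\mu$ if $\mu-\lambda$ is a sum, possibly empty, of elements
of $\Xi$. This is a partial order on the vertices.

\begin{lemma}\label{order}
(i) If $\lambda\preceq\mu$, then $I(\lambda)\subset I(\mu)$.

(ii) If $k\xi=\eta_1+\dots+\eta_m$ with $\xi,\eta_i\in\Xi$, then $m=k$ and every
$\eta_i$ equals $\xi$. In particular, the segment of a mirror pair $(\lambda,\mu)$
is $\{\kappa\mid\lambda\preceq\kappa\preceq\mu\}$.
\end{lemma}

{\it Proof} (i) It suffices to see that $(\xi,\eta)\ge0$ for all $\xi,\eta\in\Xi$.
Otherwise $\xi+\eta$ would be a root, and the root spaces of $\xi$ and $\eta$
would not commute.

(ii) Grade the root lattice by giving degree $0$ to the simple roots of $R$ and
degree $-1$ to the other simple roots. The Lie algebra $\N$ is generated in degree
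$1$ and is abelian, so every element of $\Xi$ has degree $1$. Hence $m=k$. Now
$\sum_i(\eta_i,\xi)=2k$, while $(\eta_i,\xi)\le2$ with equality only for
$\eta_i=\xi$. \qedd

\section{The Quiver and its Segments}

The quiver $\mathcal Q_X$ has the vertices defined above, and an arrow
$\lambda\to\mu$ whenever $\Hom_R(\N\otimes E_\lambda,E_\mu)\neq0$. By (\ref{t2})
this happens exactly when $\mu-\lambda\in\Xi$, and then the space is one
dimensional. We fix a generator $m_{\mu\lambda}$ of it. Any choice will do, in
particular that of \cite[Def.~5.5]{O-R}. The representation of $\mathcal Q_X$
associated to $E$ consists of the spaces $V_\lambda$ and of the maps
$g_{\mu\lambda}\colon V_\lambda\to V_\mu$ defined by
\begin{equation}\label{theta}
\theta=\sum_{\lambda\to\mu}g_{\mu\lambda}\otimes m_{\mu\lambda}.
\end{equation}
For a mirror pair $(\lambda,\mu)$ we denote the composition along the segment by
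\[
\tilde g_{\mu\lambda}=
g_{\lambda_k\lambda_{k-1}}\cdots g_{\lambda_1\lambda_0}\colon V_\lambda\to V_\mu .
\]

{\bf Subbundles} Let $S$ be a set of vertices which is closed upwards for
$\preceq$. By (\ref{theta}),
\[
E[S]=\bigoplus_{\kappa\in S}V_\kappa\otimes E_\kappa\subset E
\]
is stable under $\N$, so it is a homogeneous subbundle. The functor
$E\mapsto E[S]$ is exact. Passing from $E$ to $E[S]$ or to $E/E[S]$ deletes some
vertices from the support, and does not change the spaces and the maps at the
remaining ones. We use abbreviations such as $E[\succeq\lambda]$.

\begin{lemma}\label{segment}
Let $(\lambda,\mu)$ be a mirror pair.

(i) The maps $m_{\lambda_{t+1}\lambda_t}$ make the $R$-module
$Z=\bigoplus_{t=0}^kE_{\lambda_t}$ into a homogeneous bundle.

(ii) Let $E$ be supported on the segment and let $v\in V_\lambda(E)$. There is a
morphism $Z\to E$ which sends $1\in V_\lambda(Z)$ to $v$ and $1\in V_\mu(Z)$ to
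$\tilde g_{\mu\lambda}v$.
\end{lemma}

{\it Proof} (i) The commutators of the operators of $\N$ are given by $R$-maps
$\wedge^2\N\otimes E_{\lambda_t}\to E_{\lambda_t+2\xi}$. By Lemma~\ref{order}(ii),
$2\xi$ is not a weight of $\wedge^2\N$. So these maps vanish by (\ref{t1}).

(ii) Put $v_0=v$ and $v_{t+1}=g_{\lambda_{t+1}\lambda_t}v_t$, and send
$x\in E_{\lambda_t}$ to $v_t\otimes x$. The only arrows within the segment are
$\lambda_t\to\lambda_{t+1}$, so this map commutes with $\N$ by (\ref{theta}).
\qedd

\section{Computation of Cohomology}

We begin with the definition of the complex, which is that of \cite[\S6]{O-R}. Let
$(\lambda,\mu)$ be a mirror pair, $p=\ell(\lambda)$ and $W=H^p(E_\lambda)$. Let
$Z$ be the bundle of Lemma~\ref{segment} and let $Z'=Z[\succ\lambda]$, so that
$Z/Z'=E_\lambda$. The boundary map and the inclusion $i\colon E_\mu\to Z'$ give
\[
H^p(E_\lambda)\xrightarrow{\ \partial\ }H^{p+1}(Z')^W
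\xleftarrow{\ i_*\ }H^{p+1}(E_\mu).
\]
By (\ref{sphere}) and (\ref{van}) we have $H^*(Z'/E_\mu)^W=0$, so $i_*$ is an
isomorphism.

\begin{defn}\label{defc}
We set $j_{\mu\lambda}=i_*^{-1}\partial\colon H^p(E_\lambda)\to H^{p+1}(E_\mu)$.
For a homogeneous bundle $E$ we set
\[
c_p=\sum\tilde g_{\mu\lambda}\otimes j_{\mu\lambda}\colon
H^p(\gr E)\longrightarrow H^{p+1}(\gr E),
\]
where the sum runs over the mirror pairs with $\ell(\lambda)=p$.
\end{defn}

The next three propositions are the three steps described in the introduction.

\begin{prop}\label{complex}
There are $G$-maps $d_p\colon H^p(\gr E)\to H^{p+1}(\gr E)$, functorial in $E$,
which form a complex with cohomology $H^*(E)$.
\end{prop}

{\it Proof} By Lemma~\ref{order}(i) the sets $\{\ell\ge p\}$ are closed upwards.
So we have exact functors
\[
F^pE=E[\ell\ge p],\qquad Q^pE=F^pE/F^{p+1}E .
\]
Every vertex in the support of $Q^pE$ has Bott degree $p$. By Thm.~\ref{bott} and
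(\ref{van}), $H^i(Q^pE)=0$ for $i\neq p$. It follows that $E\mapsto H^p(Q^pE)$ is
exact, and that the first page of the spectral sequence of the filtration has a
single row. Hence $H^*(E)$ is the cohomology of the complex
\[
\cdots\longrightarrow H^p(Q^pE)\xrightarrow{\ \delta\ }H^{p+1}(Q^{p+1}E)
\longrightarrow\cdots
\]
where $\delta$ is the boundary map of $0\to Q^{p+1}E\to F^pE/F^{p+2}E\to Q^pE\to0$.

It remains to identify the terms. Let $\lambda$ be regular with
$\ell(\lambda)=p$, and let $W=H^p(E_\lambda)$. Consider the projection and the
inclusion
\[
V_\lambda\otimes E_\lambda\xleftarrow{\ a\ }Q^p(E[\succeq\lambda])
\xrightarrow{\ b\ }Q^pE .
\]
A vertex $\kappa$ in the support of $\ker a$ satisfies $\kappa\succ\lambda$ and
$\ell(\kappa)=p$. Then $I(\kappa)=I(\lambda)$ by Lemma~\ref{order}(i), so $\kappa$
is not linked to $\lambda$, by (\ref{once}). Therefore $H^*(\ker a)^W=0$, and $a$
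induces an isomorphism $a_*$ on $H^p(\ )^W$. Put
\[
\iota_\lambda=b_*a_*^{-1}\colon V_\lambda\otimes H^p(E_\lambda)\to H^p(Q^pE).
\]
The sum of the $\iota_\lambda$ is a morphism of exact functors
$\iota\colon H^p(\gr E)\to H^p(Q^pE)$. If $E$ is irreducible, then either both
sides vanish or $\iota$ is the identity. By the five lemma and induction on the
length of $E$, it is always an isomorphism. We set $d=\iota^{-1}\delta\iota$.
\qedd

\begin{prop}\label{equal}
For every $E$ and every $p$ we have $d_p=c_p$.
\end{prop}

{\it Proof} Let $\lambda,\mu$ be regular vertices of Bott degrees $p,p+1$, and let
\[
d^E_{\mu\lambda}\colon V_\lambda\otimes H^p(E_\lambda)\longrightarrow
V_\mu\otimes H^{p+1}(E_\mu)
\]
be the corresponding component of $d_p$. By Schur's lemma it vanishes unless
$\lambda$ and $\mu$ are linked, which we now assume. By functoriality it can be
computed on the subbundle $E'=E[\succeq\lambda]$, since
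$V_\lambda(E')=V_\lambda(E)$.

If $(\lambda,\mu)$ is not a mirror pair, then $I(\lambda)\not\subset I(\mu)$. So
$\lambda\not\preceq\mu$ by Lemma~\ref{order}(i). Thus $V_\mu(E')=0$ and
$d^E_{\mu\lambda}=0$.

Let $(\lambda,\mu)$ be a mirror pair. The morphisms
$E\leftarrow E'\to E'/E'[\not\preceq\mu]$ are the identity at all vertices of the
segment, so these three bundles have the same $d_{\mu\lambda}$ and the same
$\tilde g_{\mu\lambda}$. The last one is supported on the segment, by
Lemma~\ref{order}(ii). Functoriality for the morphism of Lemma~\ref{segment}(ii)
now gives
\[
d^E_{\mu\lambda}(v\otimes h)=\tilde g_{\mu\lambda}v\otimes d^Z_{\mu\lambda}(h)
\qquad\text{for }v\in V_\lambda,\ h\in H^p(E_\lambda).
\]

Finally we check that $d^Z_{\mu\lambda}=j_{\mu\lambda}$. The vertices of the
segment have Bott degree $p$ or $p+1$. Hence $E_\mu\subset Q^{p+1}Z\subset Z'$,
and we have a morphism of exact sequences
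\[
\begin{array}{ccccccccc}
0&\to&Q^{p+1}Z&\to&Z&\to&Q^pZ&\to&0\\
&&\downarrow{\scriptstyle e}&&\|&&\downarrow{\scriptstyle a}\\
0&\to&Z'&\to&Z&\to&E_\lambda&\to&0
\end{array}
\]
so that $e_*\delta=\partial a_*$. Since $Z[\succeq\lambda]=Z$ and
$Z[\succeq\mu]=E_\mu$, the definition of $\iota$ gives
$a_*\iota_\lambda=\mathrm{id}$ and $e_*\iota_\mu=i_*$. Also
$\delta\iota_\lambda=\iota_\mu d^Z_{\mu\lambda}$, by (\ref{sphere}). Applying $e_*$
to this equality we get $\partial=i_*d^Z_{\mu\lambda}$, as required. \qedd

\begin{prop}\label{iso}
For every mirror pair, $j_{\mu\lambda}$ is an isomorphism.
\end{prop}

{\it Proof} Let $\xi$ and $k$ be as in (\ref{mirror}). The roots on which
$\lambda+\rho$ is positive form a positive system, which contains the positive
roots of $R$. Let $\Delta'$ be its set of simple roots. The root $\alpha=-\xi$
belongs to $\Delta'$, because $\xi^\perp$ is a wall of the chamber of
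$\lambda+\rho$ and $(\lambda+\rho,\alpha)=k>0$. Let $\omega$ be the fundamental
weight for $\Delta'$ corresponding to $\alpha$, and put $\sigma=\lambda-k\omega$.
Then
\begin{equation}\label{wall}
(\sigma+\rho,\alpha)=0,\qquad
(\sigma+\rho,\beta)>0\quad\text{for }\beta\in\Delta'\setminus\{\alpha\}.
\end{equation}
As $\alpha$ is not a root of $R$, the integral weight $\sigma+\rho$ is strictly
positive on the positive roots of $R$. So $\sigma$ is a vertex, and it is singular.

Let $U$ be the irreducible $G$-module with highest weight $k\omega$ with respect
to $\Delta'$, and let $E=U\otimes E_\sigma$. Then
\[
H^*(E)=U\otimes H^*(E_\sigma)=0 .
\]
The vector of weight $k\omega$ in $U$ is a highest weight vector for $R$. Its
product with $v_\sigma$ is a highest weight vector of weight $\lambda$, so
$V_\lambda(E)\neq0$.

Let $\kappa$ be a vertex in the support of $E$ which is linked to $\lambda$. By
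(\ref{t1}), $\kappa=\sigma+\gamma$ for a weight $\gamma$ of $U$. We have
\[
|\gamma|\le|k\omega|,\qquad(\sigma+\rho,\gamma)\le(\sigma+\rho,k\omega),
\]
the latter by (\ref{wall}), since $k\omega-\gamma$ is a sum of elements of
$\Delta'$. Both must be equalities, because
$|\sigma+\rho+\gamma|=|\sigma+\rho+k\omega|$. By (\ref{wall}) again,
$\lambda-\kappa=k\omega-\gamma$ is a multiple of $\alpha$. So $\kappa$ is
$\lambda$ or $\mu$, by (\ref{sphere}).

Consequently, for $p=\ell(\lambda)$ and $W=H^p(E_\lambda)$, the $W$-isotypic part
of $(H^*(\gr E),c_*)$ is
\[
0\longrightarrow V_\lambda\otimes H^p(E_\lambda)
\xrightarrow{\ \tilde g_{\mu\lambda}\otimes j_{\mu\lambda}\ }
V_\mu\otimes H^{p+1}(E_\mu)\longrightarrow0 .
\]
It is exact by Prop.~\ref{complex} and Prop.~\ref{equal}. Since $V_\lambda\neq0$
we get $j_{\mu\lambda}\neq0$, and Schur's lemma concludes the proof. \qedd

\begin{thm}[Ottaviani--Rubei]\label{main}
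Let $X=G/P$ be a Hermitian symmetric variety of ADE type. The maps
$j_{\mu\lambda}$ of Def.~\ref{defc} are isomorphisms. For every homogeneous bundle
$E$ on $X$ and every $p$ we have $c_pc_{p-1}=0$ and an isomorphism of $G$-modules
\[
H^p(X,E)\simeq\frac{\operatorname{Ker}c_p}{\operatorname{Im}c_{p-1}} .
\]
\end{thm}

{\it Proof} Combine Propositions \ref{complex}, \ref{equal} and \ref{iso}. \qedd

{\bf Remark} The acyclicity of $Z$ \cite[Thm.~6.6]{O-R}, on which the original
proof rests, is now a consequence. For a root $\eta\neq\pm\xi$, the product
$(\lambda_t+\rho,\eta)$ has the same sign at the two ends of the segment, hence
all along it. So the regular vertices of the segment form the mirror pairs
$(\lambda_t,\lambda_{k-t})$, $0\le t<k/2$. The complex of $Z$ is the direct sum of
the isomorphisms $j_{\lambda_{k-t}\lambda_t}$.

\medskip
{\bf Remark} The proof of Prop.~\ref{complex} does not use the ADE assumption,
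since (\ref{t1}) is enough to make $E[S]$ a subbundle. Thus a functorial
differential on $H^*(\gr E)$ computing $H^*(E)$ exists also on odd quadrics and
Lagrangian Grassmannians. There Lemma~\ref{order}(ii) fails for short roots, so
our identification of the differential does not apply.

\end{document}
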